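# Rossi's bound on the reduction number in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an $\mathfrak m$-primary ideal of a Cohen–Macaulay local ring $R$, with minimal reduction $J$. Rossi proved that $r_J(I)\le e_1(I)-e_0(I)+\lambda(R/I)+1$ when $\dim R\le 2$, and this bound is conjectured to hold in every dimension. We prove it, in a stronger form, when $R$ contains a field whose characteristic is zero or exceeds $e_1(I)-e_0(I)+\lambda(R/I)$. The same method shows that in characteristic zero the reduction number of a nondegenerate projective variety is at most its degree minus its codimension.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Cohen–Macaulay local ring of dimension $d\ge1$ and $I$ an $\mathfrak m$-primary ideal. Let $J=(x_1,\dots,x_d)$ be a reduction of $I$ generated by $d$ elements. If $k$ is infinite, these are exactly the minimal reductions. The reduction number is
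$$r_J(I)=\min\{n\ge 0: I^{n+1}=JI^n\}.$$
The Hilbert coefficients $e_i=e_i(I)$ are defined by
$$\lambda(R/I^n)=e_0\binom{n+d-1}{d}-e_1\binom{n+d-2}{d-1}+\cdots\qquad(n\gg0),$$
where $\lambda$ denotes length. We have $e_0=\lambda(R/J)$. Put
$$s=e_1-e_0+\lambda(R/I)=e_1-\lambda(I/J).$$

Rossi [R, Corollary 1.5] proved that
$$r_J(I)\le s+1 \tag{1}$$
when $d\le2$. Ghezzi, Goto, Hong and Vasconcelos [GGHV] asked whether (1) extends to higher dimension, allowing a correction term depending on $d$. The assertion that (1) holds for all $d$ is known as Rossi's conjecture; see [MS, SY2].

### Previously known results

For $d\ge3$, inequality (1) was known only under additional hypotheses. Write $G(I)$ for the associated graded ring. The main known cases are:

* $\operatorname{depth}G(I)\ge d-2$ (Rossi–Valla [RV, Theorem 4.3]);
* $s=1$ (Goto–Nishida–Ozeki [GNO]);
* the Ratliff–Rush filtration behaves well modulo a superficial sequence of length $d-2$ (Saloni–Yadav [SY2]).

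When $\operatorname{depth}G(I)\ge d-3$, in particular when $d=3$, Mandal and Saloni [MS] proved
$$r_J(I)\le s+1+e_2(e_2-1)-e_3.$$
For integrally closed $I$, Saloni and Yadav [SY1] replaced the error term by $e_2(e_2-s)-e_3$.

In arbitrary dimension there are bounds in terms of $e_0$. Vasconcelos [V2, Theorem 2.45] bounded the least reduction number by $d\,e_0/o(I)-2d+1$, where $o(I)$ is the $\mathfrak m$-adic order of $I$. A theorem of Hickel gives $r_J(I)\le e_0-1$ when $R\supseteq\mathbb Q$; see Ciupercă [C].

### New results

Define
$$\delta=e_1-\sum_{n\ge1}\lambda\big((I^n+J)/J\big),\qquad \nu=\min\{n\ge0: I^{n+1}\subseteq J\}.$$
Clearly $\delta\le s$. Huckaba and Marley [HM] proved that $\delta\ge0$, with equality exactly when $G(I)$ is Cohen–Macaulay.

**Theorem A.** *Suppose that $R$ contains a field of characteristic $0$ or of characteristic $p>\delta$. Then*
$$I^{\delta}\,(J\cap I^n)\subseteq JI^{n+\delta-1}\qquad\text{for all } n\ge1,$$
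*and*
$$r_J(I)\ \le\ \delta+\nu\ \le\ e_1-e_0+\lambda(R/I)+1 .$$

Thus Rossi's conjecture holds in every dimension when the residue field has characteristic zero. Both inequalities are sharp for all $d$ and all $s$ (Example 4.1).

In the remaining characteristics we prove the following.

**Theorem B.**

1. *If $R$ contains a field of any characteristic, then $r_J(I)\le e_0-1$.*
2. *For given $d,e_0,e_1$ there is an integer $p_0$ such that* (1) *holds for all $(R,I,J)$ with these invariants and residue characteristic greater than $p_0$. Here $R$ need not contain a field.*

We do not settle the conjecture in all characteristics. A counterexample containing a field would have characteristic $p$ with $0<p\le\delta\le s\le e_0-3$. In mixed characteristic, our $p_0$ is not explicit.

The method also applies to projective varieties. Let $S$ be a standard graded algebra over a field and let $J$ be generated by a linear system of parameters. The reduction number $r_J(S)$ is the largest $n$ with $(S/J)_n\ne0$.

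**Theorem C.** *Let $S$ be the homogeneous coordinate ring of an integral nondegenerate projective variety of degree $e$ and codimension $c$. Suppose that the ground field is algebraically closed, of characteristic $0$ or $p\ge e-c$. Then*
$$r_J(S)\le e-c$$
*for every ideal $J$ generated by a linear system of parameters.*

Since $r_J(S)\le\operatorname{reg}S$ [T], this inequality was predicted by the Eisenbud–Goto conjecture $\operatorname{reg}S\le e-c$, which is false in general [MP]. Hoa and Stückrad [HS] proved the reduction number bound for simplicial toric rings. For arbitrary varieties, the best earlier bound I know is Vasconcelos's $e-1$ in characteristic zero [V1].

### The idea

Our argument is related to the method of Jayanthan and Verma [JV], which builds on work of Huneke and of Huckaba and Marley. For an ideal $K\supseteq I$, they study the quotients $R/KI^n$. They compare the first Hilbert coefficient of $\lambda(R/KI^n)$ with sums of lengths, and they characterize depth properties of the fiber cone by equality in such comparisons.

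We show that the defect in their inequality [JV, Proposition 4.1] is the rank of a syzygy module over a polynomial ring. The minimal generators of this module form the Valabrega–Valla module. Multiplication by an element of $I$ lifts to the syzygy module, so the Cayley–Hamilton theorem applies, with exponent equal to the defect.

The Koszul complex used below is that of [HM]. Its homology was studied as a module over the Rees algebra by Puthenpurakal [P]. Determinantal bounds for reduction numbers appear in [V1] and [R].

## 2. Two lemmas

Let $B=k[T_1,\dots,T_d]$ be a standard graded polynomial ring, and let $B_+=(T_1,\dots,T_d)$.

**Lemma 2.1.** *Let $Q$ be a finitely generated graded torsion-free $B$-module of rank $m$. Let $\varphi:Q\to Q$ be a $B$-linear map that raises degrees by one. Then $\varphi^m(Q)\subseteq B_+Q$.*

*Proof.* If $m=0$ then $Q=0$, so assume $m\ge1$. Let $L$ be the fraction field of $B$. As $Q$ is finitely generated, $\varphi$ satisfies a monic polynomial over $B$. Hence the eigenvalues of $\varphi$ on $Q\otimes_BL$ are integral over $B$.

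Since $B$ is normal, the characteristic polynomial $y^m+b_1y^{m-1}+\dots+b_m$ has coefficients in $B$. Since $Q$ embeds in $Q\otimes_BL$, the Cayley–Hamilton theorem gives
$$\varphi^m(q)+b_1\varphi^{m-1}(q)+\dots+b_mq=0\qquad(q\in Q).$$
Let $q$ be homogeneous, and take the component of degree $\deg q+m$. This replaces each $b_i$ by its component of degree $i$, which lies in $B_+$. ∎

**Lemma 2.2.** *If $m!$ is a unit in a commutative ring, then a product $a_1\cdots a_m$ is a linear combination of $m$-th powers of sums of the $a_i$.*

*Proof.* Use the polarization identity
$$m!\,a_1\cdots a_m=\sum_{\Sigma\subseteq\{1,\dots,m\}}(-1)^{m-|\Sigma|}\Big(\sum_{i\in\Sigma}a_i\Big)^m.\qquad∎$$

## 3. The defect is the rank of a syzygy module

Let $\mathcal F=(F_n)_{n\in\mathbb Z}$ be a descending chain of ideals such that

* $F_n=R$ for $n\le0$;
* $IF_n\subseteq F_{n+1}$ for all $n$, with equality for $n\gg0$.

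Then $I^n\subseteq F_n$. For $n\gg0$ we have $F_{n+1}=JF_n$ and
$$\lambda(R/F_n)=e_0\binom{n+d-1}{d}-e_1(\mathcal F)\binom{n+d-2}{d-1}+\cdots. \tag{2}$$
For $n\ge1$ put $c_n=\lambda((F_n+J)/J)$. These numbers vanish for large $n$. Define
$$\delta(\mathcal F)=e_1(\mathcal F)-\sum_{n\ge1}c_n .$$

**Theorem 3.1.** *Suppose that $R$ contains a field, and let $m=\delta(\mathcal F)$. Then $m\ge0$, and*
$$a^{m}\,(J\cap F_n)\subseteq JF_{n+m-1}\qquad\text{for all } a\in I \text{ and } n\ge1 .$$
*If $m!$ is a unit in $R$, then $I^m(J\cap F_n)\subseteq JF_{n+m-1}$ for all $n\ge 1$.*

*Proof.* Completion preserves lengths, and inclusions of ideals descend by faithful flatness. So we may assume that $R$ is complete. Fix a coefficient field $k\subseteq R$, and put
$$N=\bigoplus_{n\ge1}R/F_n .$$
Then $\dim_kN_n=\lambda(R/F_n)$.

Each $a\in I$ defines an operator $\mu_a$ of degree one on $N$, given by the multiplication maps $R/F_n\xrightarrow{a}R/F_{n+1}$. These operators are $k$-linear and commute. Letting $T_i$ act as $\mu_{x_i}$ makes $N$ a graded $B$-module, and every $\mu_a$ is $B$-linear. The module $N$ is not finitely generated, but it is bounded below, so the graded Nakayama lemma applies to it.

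*Step 1: a free cover.* For $n\ge1$ we have $(N/B_+N)_n=R/(F_n+J)$. For $n=1$ this uses $J\subseteq F_1$. This vector space has dimension $e_0-c_n$. Lifting a homogeneous basis of $N/B_+N$ gives an exact sequence of graded $B$-modules
$$0\to Q\to P\to N\to0,\qquad P=\bigoplus_{j\ge1}B(-j)^{\,e_0-c_j}, \tag{3}$$
in which $P/B_+P\to N/B_+N$ is an isomorphism. Therefore the connecting map
$$\operatorname{Tor}_1^B(N,k)\longrightarrow Q/B_+Q \tag{4}$$
is an isomorphism. As a submodule of a free module, $Q$ is torsion-free.

*Step 2: the generators of $Q$.* By the Koszul resolution of $k$, the space $\operatorname{Tor}_1^B(N,k)_n$ is the homology of
$$(R/F_{n-2})^{\binom d2}\to(R/F_{n-1})^d\xrightarrow{(x_1,\dots,x_d)}R/F_n .$$
Send the class of a cycle $(\bar r_1,\dots,\bar r_d)$ to the class of $\sum x_ir_i$. This gives a well-defined surjection
$$\operatorname{Tor}_1^B(N,k)_n\longrightarrow (J\cap F_n)/JF_{n-1}. \tag{5}$$

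This map is also injective. Suppose that $\sum x_ir_i=\sum x_if_i$ with $f_i\in F_{n-1}$. Then $(r_i-f_i)_i$ is a relation on the regular sequence $x_1,\dots,x_d$, so it is a combination of Koszul relations. Hence $(\bar r_i)_i$ is a boundary.

Under (5), the map induced by $\mu_a$ is multiplication by $a$:
$$(J\cap F_n)/JF_{n-1}\xrightarrow{\ a\ }(J\cap F_{n+1})/JF_n. \tag{6}$$
The spaces in (5) are finite-dimensional and vanish for $n\gg0$. So $Q/B_+Q$ is finite-dimensional. By the graded Nakayama lemma, $Q$ is finitely generated.

*Step 3: the rank of $Q$.* For $n\gg0$,
$$\dim_kP_n=\sum_{j=1}^n(e_0-c_j)\binom{n-j+d-1}{d-1}=e_0\binom{n+d-1}{d}-\sum_{j=1}^nc_j\binom{n-j+d-1}{d-1}.$$
Subtract (2). The terms involving $e_0$ cancel, and only finitely many $c_j$ are nonzero. Therefore
$$\dim_kQ_n=\Big(e_1(\mathcal F)-\sum_jc_j\Big)\frac{n^{d-1}}{(d-1)!}+o(n^{d-1}).$$
Thus $\operatorname{rank}_BQ=m$. In particular $m\ge0$.

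*Step 4: Cayley–Hamilton.* Let $a\in I$. Since $P$ is free, $\mu_a$ lifts to a $B$-linear map $P\to P$ of degree one. This lift restricts to a map $\varphi_a:Q\to Q$ of degree one. By Lemma 2.1, $\varphi_a^m$ induces zero on $Q/B_+Q$.

The connecting map (4) is natural with respect to maps of the sequence (3). Hence $\mu_a^m$ induces zero on $\operatorname{Tor}_1^B(N,k)$. By (5) and (6), this says that $a^m(J\cap F_n)\subseteq JF_{n+m-1}$.

If $m!$ is a unit, then $I^m$ is generated by $m$-th powers of elements of $I$, by Lemma 2.2. This gives the last assertion. ∎

## 4. Rossi's bound

**Proof of Theorem A.** Apply Theorem 3.1 with $F_n=I^n$. Then $\delta(\mathcal F)=\delta$, and $\delta!$ is a unit. This gives the first assertion.

Now take $n=\nu+1$. Since $I^{\nu+1}\subseteq J$,
$$I^{\delta+\nu+1}=I^\delta\,(J\cap I^{\nu+1})\subseteq JI^{\delta+\nu}.$$
Hence $r_J(I)\le\delta+\nu$.

Finally, $I^n\not\subseteq J$ for $n\le\nu$, so
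$$s-\delta=\sum_{n\ge2}\lambda\big((I^n+J)/J\big)\ge\nu-1 .$$
Therefore $\delta+\nu\le s+1$. ∎

For $\nu\ge3$, the bound $\delta+\nu$ is strictly smaller than Rossi's. Indeed, by Nakayama's lemma the ideals $I^n+J$ decrease strictly until they reach $J$. This gives $s-\delta\ge\binom\nu2$, and so
$$\delta+\nu\le s+1-\binom{\nu-1}{2}.$$

**Example 4.1 (sharpness).** Let $e\ge2$, and take
$$R=k[[t^e,t^{e+1},\dots,t^{2e-1}]],\qquad I=(t^e,t^{e+1}),\qquad J=(t^e).$$
The monomials in $I^n$ are the $t^j$ with $ne\le j\le ne+n$ or $j\ge(n+1)e$. It follows that
$$r_J(I)=e-1,\qquad e_1=e-1,\qquad \lambda(I/J)=1,\qquad \nu=1.$$
Thus $\delta=s=e-2$, and both inequalities of Theorem A are equalities. Replacing $(R,I,J)$ by $(R[[z]],(I,z),(J,z))$ raises the dimension and changes none of these invariants.

Theorem 3.1 also applies to the filtrations of [JV]. Let $K\supseteq I$ be an ideal. Following [JV], write
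$$\lambda(R/KI^n)=e_0\binom{n+d-1}{d}-g_1\binom{n+d-2}{d-1}+\cdots\qquad(n\gg0).$$
The defect in [JV, Proposition 4.1] is
$$\delta_K=g_1+\lambda(R/K)-\sum_{n\ge1}\lambda\big((KI^n+J)/J\big).$$

**Corollary 4.2.** *Suppose that $R$ contains a field of characteristic $0$ or $p>\delta_K$. Then $KI^{n+1}=JKI^n$ for all*
$$n\ge g_1+\lambda(R/K)-\lambda\big((KI+J)/J\big)+1 .$$

*Proof.* Put $F_n=KI^{n-1}$ for $n\ge1$. Then $e_1(\mathcal F)=e_0+g_1$ and $c_1=e_0-\lambda(R/K)$. Hence $\delta(\mathcal F)=\delta_K$.

Let $u\ge1$ be least with $KI^u\subseteq J$. Theorem 3.1 gives $KI^{u+\delta_K}=JKI^{u+\delta_K-1}$. Also $\sum_{n\ge2}\lambda((KI^n+J)/J)\ge u-2$. So $u+\delta_K-1$ is at most the stated bound. ∎

## 5. Other characteristics

### Proof of Theorem B(1)

We use Hochster's direct summand theorem [H]: a regular Noetherian ring containing a field is a direct summand of every module-finite extension ring.

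We may assume that $R$ is complete. Put $e=e_0$. Then $R$ is free of rank $e$ over $A=k[[x_1,\dots,x_d]]$. Let $\mathfrak n$ be the maximal ideal of $A$, and set
$$D=A[\mathfrak nt,t^{-1}],\qquad M=R[It,t^{-1}].$$
The domain $D$ is regular: $D/t^{-1}D$ is a polynomial ring over $k$, and inverting $t^{-1}$ gives $A[t,t^{-1}]$. Since $J$ is a reduction of $I$, the ring $M$ is a finite $D$-module. It is torsion-free of rank $e$. Let $L$ be the fraction field of $D$, with algebraic closure $\bar L$.

Take $a_1,\dots,a_e\in I$ and put $z_i=a_it\in M$. The $z_i$ act as commuting operators on $M\otimes_D\bar L$. So they preserve a complete flag
$$0=V_0\subset V_1\subset\dots\subset V_e=M\otimes_D\bar L .$$
Let $\beta_i\in\bar L$ be the scalar by which $z_i$ acts on $V_i/V_{i-1}$. It is integral over $D$, because $z_i$ is. As $(z_i-\beta_i)V_i\subseteq V_{i-1}$, we have
$$(z_1-\beta_1)\cdots(z_e-\beta_e)=0\quad\text{in } M\otimes_D\bar L .$$

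By the direct summand theorem there is a $D$-linear map $\theta:D[\beta_1,\dots,\beta_e]\to D$ with $\theta(1)=1$. Extend it to an $L$-linear map $\bar L\to L$, and apply $1\otimes\theta$ to the last equation. Since $M$ is torsion-free, we obtain an equation in $M$:
$$z_1\cdots z_e+\sum_{\emptyset\ne\Sigma\subseteq\{1,\dots,e\}}b_\Sigma\prod_{i\notin\Sigma}z_i=0,\qquad b_\Sigma\in D .$$
The coefficient of $t^{|\Sigma|}$ in $b_\Sigma$ lies in $\mathfrak n^{|\Sigma|}\subseteq J^{|\Sigma|}$. Comparing coefficients of $t^e$ gives $a_1\cdots a_e\in JI^{e-1}$. Hence $I^e=JI^{e-1}$. ∎

This argument does not remove the hypothesis on the characteristic from Theorem A, because the lifts $\varphi_a$ need not commute.

### Proof of Theorem B(2)

We first record an estimate valid in every characteristic:
$$\lambda(I^n/J^n)\le e_1\binom{n+d-2}{d-1}\qquad(n\ge1). \tag{7}$$

Let $r=r_J(I)$, and set $J^j=R$ for $j\le0$. The $R[Jt]$-module $C=\bigoplus_{n\ge1}I^n/J^n$ is contained in $\bigoplus_{n\ge1}J^{n-r}/J^n$. Filter the latter by the submodules $\bigoplus_nJ^{n-i}/J^n$. The factors are
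$$G(J)(-i)=(R/J)[T_1,\dots,T_d](-i),\qquad 1\le i\le r.$$
Refine this filtration using a composition series of $R/J$, and intersect it with $C$. We obtain a finite filtration of $C$ with factors $\mathfrak b(-i)$, where $i\ge1$ and $\mathfrak b$ is a homogeneous ideal of $B$.

Since $\lambda(C_n)=e_1\binom{n+d-2}{d-1}+o(n^{d-1})$, exactly $e_1$ of these factors are nonzero. Each has length at most $\binom{n+d-2}{d-1}$ in degree $n$. This proves (7).

Now suppose that the assertion fails. Then there are counterexamples $(R_i,I_i,J_i)$ to (1), all with invariants $d,e_0,e_1$, whose residue characteristics tend to infinity. Since $\lambda(R_i/I_i)\le e_0$, we may assume that $s$ is also constant. Thus
$$I_i^{s+2}\ne J_iI_i^{s+1}\qquad\text{for all } i. \tag{8}$$

Let $U$ be the ultraproduct of the $R_i$ along a nonprincipal ultrafilter. Every ideal of $R_i$ containing $J_i$ is generated by $d+e_0$ elements. So the maximal ideal $\mathfrak M$ of the local ring $U$ is finitely generated. Its $\mathfrak M$-adic completion $R'$ is therefore a Noetherian local ring, with $R'/\mathfrak M^nR'=U/\mathfrak M^n$ [St, Tags 05GG, 05GH]. The residue field has characteristic zero, so $R'\supseteq\mathbb Q$.

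Let $I',J'\subseteq R'$ be the extensions of the ultraproducts of the $I_i$ and the $J_i$. Ultraproducts preserve bounded lengths, and they commute with products of ideals having boundedly many generators. Hence, for each fixed $u,v\ge0$,
$$\lambda\big(R'/J'^uI'^v\big)=\lambda\big(R_i/J_i^uI_i^v\big)\quad\text{for almost all } i. \tag{9}$$

In particular $\lambda(R'/J'^n)=e_0\binom{n+d-1}{d}$ for all $n\ge1$. So $\dim R'=d$, and $J'$ is a parameter ideal whose multiplicity equals its colength. Thus $R'$ is Cohen–Macaulay.

By (7) and (9), $\lambda(I'^n/J'^n)\le e_1\binom{n+d-2}{d-1}$ for all $n\ge1$. It follows that $e_0(I')=e_0(J')=e_0$ and $e_1(I')\le e_1$. By Rees's multiplicity theorem, $J'$ is a reduction of $I'$.

Theorem A now gives $I'^{s+2}=J'I'^{s+1}$. By (9), this contradicts (8). ∎

## 6. Projective varieties

We prove Theorem C. Let $X=\operatorname{Proj}S$ have dimension $n$. If $n=0$ then $S$ is a polynomial ring and there is nothing to prove, so let $n\ge1$.

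Let $B\subseteq S$ be the polynomial ring generated by the given linear system of parameters, so that $J=B_+S$. Then $S$ is a finite torsion-free $B$-module of rank $e$. By nondegeneracy, $\dim_kS_1/B_1=c$. Choose $v_1,\dots,v_c\in S_1$ lifting a basis of $S_1/B_1$.

**Lemma 6.1.** *In any characteristic, the map $\iota:B\oplus B(-1)^c\to S$ given by $1,v_1,\dots,v_c$ is a split injection of graded $B$-modules.*

*Proof in characteristic $p$.* By Hochster and Huneke [HH, Theorem 5.15], $S$ has an $\mathbb N$-graded integral extension domain $S'$ on which every homogeneous system of parameters of $S$ is a regular sequence. Hence $S'$ is a free graded $B$-module, and any homogeneous lift of a basis of $S'/B_+S'$ is a basis of $S'$.

As $k$ is algebraically closed, $S'_0=k$, and so $(B_+S')_1=B_1$. Therefore $1,v_1,\dots,v_c$ are linearly independent modulo $B_+S'$, and they extend to a homogeneous basis of $S'$. The projection onto their span, restricted to $S$, splits $\iota$.

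*Proof in characteristic $0$.* We construct the splitting over a general line and then extend it.

Let $X'$ be the normalization of $X$, and let $\pi:X'\to\mathbb P^n=\operatorname{Proj}B$ be the induced finite map. Let $Y\to X'$ be a projective resolution of singularities that is an isomorphism over the smooth locus. Write $g:Y\to\mathbb P^n$ for the composite, and put
$$H=g^*\mathcal O(1),\qquad\mathcal A=\pi_*\mathcal O_{X'},\qquad \mathcal W=(g_*\omega_Y)(n+1).$$

The set $Z=\pi(\operatorname{Sing}X')$ has codimension at least two. The direct image of $\omega_Y$ on $X'$ is a subsheaf of $\omega_{X'}$. By duality for $\pi$, we get an inclusion
$$\mathcal W\subseteq\mathcal A^\vee=\mathcal Hom(\mathcal A,\mathcal O_{\mathbb P^n}).$$
Outside $Z$ this is an equality of locally free sheaves.

The line bundle $H$ is nef and big. The Grauert–Riemenschneider and Kawamata–Viehweg vanishing theorems [L, §4.3] give
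$$H^i(\mathbb P^n,\mathcal W(j))=H^i\big(Y,\omega_Y\otimes H^{n+1+j}\big)=0\qquad(i>0,\ j\ge-n). \tag{10}$$

Choose general linear forms $l_1,\dots,l_{n-1}\in B_1$. They define a line $\ell$ disjoint from $Z$. Their Koszul complex resolves $\mathcal W(-1)|_\ell$, and its $i$-th term is a sum of copies of $\mathcal W(-1-i)$. By (10), $H^i(\mathcal W(-1-i))=0$ for $1\le i\le n-1$. So the restriction map
$$H^0(\mathcal W(-1))\longrightarrow H^0(\mathcal W(-1)|_\ell)=\operatorname{Hom}(\mathcal A|_\ell,\mathcal O_\ell(-1))$$
is surjective. Thus every homomorphism $\mathcal A|_\ell\to\mathcal O_\ell(-1)$ extends to a homomorphism $\mathcal A\to\mathcal O_{\mathbb P^n}(-1)$.

By Bertini's theorems, the subschemes $Y_i\subseteq Y$ defined by $l_1=\dots=l_i=0$ are smooth and irreducible for $0\le i\le n-1$. Put $\Gamma=Y_{n-1}$. The vector bundle $\mathcal A|_\ell=g_*\mathcal O_\Gamma$ has only constant global sections. Therefore
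$$\mathcal A|_\ell=\mathcal O_\ell\cdot1\ \oplus\ \bigoplus_j\mathcal O_\ell(-m_j),\qquad m_j\ge1 .$$

Consider the exact sequences
$$0\to\mathcal O_{Y_i}\to H|_{Y_i}\to H|_{Y_{i+1}}\to0.$$
Since $H^0(\mathcal O_{Y_i})=k$, they show that the kernel of $H^0(Y,H)\to H^0(\Gamma,H)$ is spanned by $l_1,\dots,l_{n-1}$. Hence $v_1,\dots,v_c$ remain linearly independent in
$$H^0(\mathcal A|_\ell(1))\big/H^0(\mathcal O_\ell(1))=\bigoplus_{m_j=1}k .$$
Taking linear combinations of the projections onto the summands with $m_j=1$, we find homomorphisms $\rho_i:\mathcal A|_\ell\to\mathcal O_\ell(-1)$, for $1\le i\le c$, with $\rho_i(v_i)=1$ and $\rho_i(v_j)=0$ for $j\ne i$.

Extend the $\rho_i$ to $\mathbb P^n$. The values $\rho_i(v_j)$ are constants, so they are unchanged. Taking twisted global sections and restricting to $S$ gives graded $B$-linear maps $\rho_i:S\to B(-1)$. For degree reasons, $\rho_i(1)=0$.

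Finally, let $\rho_0=\frac1e\operatorname{Tr}:S\to B$. The composite $(\rho_0,\dots,\rho_c)\circ\iota$ is triangular with ones on the diagonal. It is therefore invertible, and $\iota$ splits. ∎

**Proof of Theorem C.** By Lemma 6.1, write $S=\operatorname{im}\iota\oplus Q$ as graded $B$-modules. Then $Q$ is finitely generated and torsion-free of rank $m=e-c-1$. The image of $\iota$ contains $S_0$ and $S_1$, and it lies in $J$ in degrees at least two. Hence
$$Q/B_+Q=(S/J)_{\ge2}.$$

For $a\in S_1$, let $\varphi_a:Q\to Q$ be multiplication by $a$ followed by the projection onto $Q$. This map induces multiplication by $a$ on $(S/J)_{\ge2}$. By Lemma 2.1, $a^mS_2\subseteq J$.

By hypothesis, $m!$ is a unit. Lemma 2.2 therefore gives $S_{m+2}=S_mS_2\subseteq J$. Thus $r_J(S)\le m+1=e-c$. ∎

## References

[C] C. Ciupercă, *Reduction numbers of equimultiple ideals*, Proc. Amer. Math. Soc. 145 (2017).

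[GGHV] L. Ghezzi, S. Goto, J. Hong, W. V. Vasconcelos, *Variation of Hilbert coefficients*, arXiv:1203.5578.

[GNO] S. Goto, K. Nishida, K. Ozeki, *The structure of Sally modules of rank one*, Math. Res. Lett. 15 (2008).

[H] M. Hochster, *Contracted ideals from integral extensions of regular rings*, Nagoya Math. J. 51 (1973), 25–43.

[HH] M. Hochster, C. Huneke, *Infinite integral extensions and big Cohen–Macaulay algebras*, Ann. of Math. 135 (1992), 53–89.

[HM] S. Huckaba, T. Marley, *Hilbert coefficients and the depths of associated graded rings*, J. London Math. Soc. (2) 56 (1997), 64–76.

[HS] L. T. Hoa, J. Stückrad, *Castelnuovo–Mumford regularity of simplicial toric rings*, J. Algebra 259 (2003), 127–146.

[JV] A. V. Jayanthan, J. K. Verma, *Hilbert coefficients and depth of fiber cones*, J. Pure Appl. Algebra 201 (2005), 97–115.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

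[MP] J. McCullough, I. Peeva, *Counterexamples to the Eisenbud–Goto regularity conjecture*, J. Amer. Math. Soc. 31 (2018), 473–496.

[MS] M. Mandal, K. Saloni, *Bounds for the reduction number of primary ideal in dimension three*, arXiv:2209.13319.

[P] T. J. Puthenpurakal, *On the intersection of annihilator of the Valabrega–Valla module*, arXiv:1302.1307.

[R] M. E. Rossi, *A bound on the reduction number of a primary ideal*, Proc. Amer. Math. Soc. 128 (2000), 1325–1332.

[RV] M. E. Rossi, G. Valla, *Hilbert Functions of Filtered Modules*, Lecture Notes of the Unione Matematica Italiana 9, Springer, 2010.

[St] The Stacks Project, https://stacks.math.columbia.edu.

[SY1] K. Saloni, A. K. Yadav, *Ratliff–Rush filtration, Hilbert coefficients and the reduction number of integrally closed ideals*, arXiv:2304.04524.

[SY2] K. Saloni, A. K. Yadav, *Bounding reduction number and the Hilbert coefficients of filtration*, arXiv:2409.14860.

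[T] N. V. Trung, *Reduction exponent and degree bound for the defining equations of graded rings*, Proc. Amer. Math. Soc. 101 (1987), 229–236.

[V1] W. V. Vasconcelos, *The reduction number of an algebra*, Compositio Math. 104 (1996), 189–197.

[V2] W. V. Vasconcelos, *Integral Closure*, Springer, 2005.
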